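\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\AGr}{\overline{\mathrm{Gr}}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Val}{\mathbf{Val}}
\newcommand{\MVal}{\mathbf{MVal}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\relint}{relint}

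\title{Lefschetz operators via faces of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brauner, Hofst\"atter, and Ortega-Moreno determined how Alesker's Lefschetz operators transform Klain--Schneider functions, and they described the kernel through which the integration operator acts on Minkowski valuations. We give short proofs of both theorems. The first follows by listing the facets of a prism and of a hyperplane section. For the second, the divergence theorem on normal cones identifies the integration operator with a Riesz potential. This expresses the kernel as the integral of a positive elementary function, from which its properties can be read off.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Scalar valued valuations}

Let $\K(\R^n)$ be the set of convex bodies in $\R^n$. A map $\varphi:\K(\R^n)\to\R$ is a \emph{valuation} if $\varphi(K\cup L)+\varphi(K\cap L)=\varphi(K)+\varphi(L)$ for all bodies $K,L$ with convex union; we put $\varphi(\emptyset)=0$. The continuous, translation invariant, $i$-homogeneous valuations form the space $\Val_i$. Alesker's \emph{Lefschetz operators}~\cite{Alesker2003},
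\[
(\Lambda\varphi)(K)=\frac{d}{dt}\Big|_{t=0^+}\varphi(K+tB^n),
\qquad
(\LL\varphi)(K)=\int_{\AGr_{n,n-1}}\varphi(K\cap H)\,dH,
\]
map $\Val_i$ to $\Val_{i-1}$ and $\Val_{i+1}$, respectively. Here $B^n$ is the unit ball, $\kappa_n$ is its volume, and $\omega_n=n\kappa_n$. The measure on affine hyperplanes is $dH=\omega_n^{-1}\,dt\,dw$, where $H=H_{w,t}=w^\perp+tw$ with $w\in\S^{n-1}$ and $t\in\R$.

For a linear subspace $E$, we write $\S(E)$ for its unit sphere, $x|E$ for the orthogonal projection of $x$ onto $E$, and $\pr_E x=\norm{x|E}^{-1}x|E$. The span of $E$ and $x$ is $E\vee x$. The $m$-dimensional subspaces form the Grassmannian $\Gr_{n,m}$. Those that contain $E$, or lie in $E$, form the set $\Gr_{n,m}^E$, which carries its invariant probability measure. Finally, $\Fl_{n,m}$ consists of the pairs $(E,u)$ with $E\in\Gr_{n,m}$ and $u\in\S(E)$.

Let $1\le i\le n-1$ and $\varphi\in\Val_i$. By a theorem of McMullen~\cite{McMullen1980}, on each $E\in\Gr_{n,i+1}$ one can write
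\begin{equation}\label{eq:KS}
\varphi(K)=\int_{\S(E)}\KS_\varphi(E,u)\,S_i^E(K,du),\qquad K\in\K(E),
\end{equation}
where $S_i^E(K,\cdot)$ is the surface area measure of $K$ in $E$. The continuous function $\KS_\varphi(E,\cdot)$ is unique modulo linear functions. Choosing it \emph{centered}, that is, orthogonal to the linear functions, gives the \emph{Klain--Schneider function} $\KS_\varphi\in C(\Fl_{n,i+1})$. It determines $\varphi$ by the theorems of Klain~\cite{Klain2000} and Schneider~\cite{Schneider1996}.

The following is the first of the two main results of Brauner, Hofst\"atter, and Ortega-Moreno~\cite{BHO}. Smooth even valuations had been treated earlier by Schuster and Wannerer~\cite{SW2015}.

\begin{thmintro}[\cite{BHO}]\label{thm:A}
Let $1\le i\le n-1$ and $\varphi\in\Val_i$. Modulo linear functions of $u$, the following identities hold.
\begin{enumerate}
\item[(i)] If $i>1$ and $(E,u)\in\Fl_{n,i}$, then
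\[
\KS_{\Lambda\varphi}(E,u)=\frac{(n-i+1)\kappa_{n-i+1}}{\kappa_{n-i}}\int_{\Gr_{n,i}^{E\cap u^\perp}}\KS_\varphi(F\vee u,\pr_{F^\perp}u)\,dF.
\]
\item[(ii)] If $i<n-1$ and $(E,u)\in\Fl_{n,i+2}$, then
\[
\KS_{\LL\varphi}(E,u)=\frac{(i+2)\kappa_{n-1}\kappa_{i+2}}{n\kappa_n\kappa_{i+1}}\int_{\Gr_{n,i+1}^{E}}\KS_\varphi(F,\pr_Fu)\,\norm{u|F}\,dF.
\]
\end{enumerate}
\end{thmintro}

In~\cite{BHO}, part~(i) is reduced to mixed volumes by Alesker's irreducibility theorem~\cite{Alesker2001}, and mixed volumes are then handled by a lifting formula for mixed area measures. We need neither step. The ball is an average of segments, and adding a segment to a polytope in $E$ raises its dimension by at most one. So~\eqref{eq:KS} applies directly to the resulting prism. Part~(ii) already has an elementary proof in~\cite{BHO}. We include that argument, slightly rearranged, and claim no novelty for it.

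\subsection*{Minkowski valuations}

Replacing the reals by $\K(\R^n)$ with Minkowski addition leads to \emph{Minkowski valuations}. Let $\MVal_i$ consist of those that are continuous, translation invariant, $\mathrm{SO}(n)$-equivariant, and $i$-homogeneous. The operator $\LL$ acts on them through the support function $h_{\Phi K}$.

A function on $\S^{n-1}$ is \emph{zonal} if it has the form $f=\bar f(\langle e_n,\cdot\rangle)$. Its convolution with a measure or function $\mu$ is $(\mu\ast f)(u)=\int\bar f(\langle u,v\rangle)\,\mu(dv)$. Schuster and Wannerer~\cite{SW2018} and Dorrek~\cite{Dorrek2017} proved that for $1\le i\le n-1$, each $\Phi\in\MVal_i$ has a unique centered, zonal \emph{generating function} $f_\Phi\in L^1(\S^{n-1})$ with
\begin{equation}\label{eq:gen}
h_{\Phi K}=S_i(K,\cdot)\ast f_\Phi,\qquad K\in\K(\R^n),
\end{equation}
where $S_i(K,\cdot)$ is the area measure of order $i$. For $i<n-1$, one defines $\rho_i$ as the unique centered, zonal distribution such that
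\begin{equation}\label{eq:rho}
f_{\LL\Phi}=f_\Phi\ast\rho_i,\qquad \Phi\in\MVal_i.
\end{equation}
The second main result of~\cite{BHO} describes $\rho_i$. We prove it together with an explicit formula. For $t<1$ and $u\in\S^{n-1}\setminus\{e_n\}$, put
\begin{equation}\label{eq:k}
\bar k_i(t)=c_{n,i}\int_0^\infty\frac{s^{i-1}\,ds}{(1-2st+s^2)^{\frac{n-1}{2}}},
\qquad
k_i(u)=\bar k_i(\langle e_n,u\rangle),
\end{equation}
where $c_{n,i}=\frac{2i(n-i-1)}{(i+1)(n-1)\omega_n}$.

\begin{thmintro}\label{thm:B}
Let $1\le i<n-1$. Then $\rho_i$ differs from $k_i$ by a linear function. The function $k_i$ belongs to $L^1(\S^{n-1})$, it is smooth and strictly positive on $\S^{n-1}\setminus\{e_n\}$, and
\begin{equation}\label{eq:ODE}
(1-t^2)\,\bar k_i''(t)-nt\,\bar k_i'(t)-i(n-i-1)\,\bar k_i(t)=0,\qquad -1<t<1.
\end{equation}
\end{thmintro}

The differential equation concerns the positive representative of $\rho_i$ modulo linear functions, and this is also what is proved in~\cite{BHO}; see Remark~\ref{rem:linear}.

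The proof in~\cite{BHO} starts from the theorem of Goodey and Weil~\cite{GW2014} on mean section bodies and from the spherical harmonic multipliers of $\rho_i$, known from \cite{BPSW2018,BH2018}. It continues with asymptotics of Berg's functions, inductions over $(n,i)$, hypergeometric identities, and the maximum principle. None of these is used here. We compute the mean area measure of the hyperplane sections of a polytope directly, and the result is~\eqref{eq:k}.

The closest earlier result to this computation is the Crofton formula of Goodey, Hug, and Weil~\cite{GHW2017}. It is derived from~\cite{GW2014} and expresses the same mean through two Fourier transforms of homogeneous functions. The multipliers of this operator are those of a Riesz potential on homogeneous functions, which suggested~\eqref{eq:k}. Our tools are also known. Slicing the faces of a polytope is a standard route to Crofton formulas (see, e.g.,~\cite{HW2016}). McMullen~\cite{McMullen1997} combined the divergence theorem with the face structure of polytopes in his work on tensor valuations. The integral in~\eqref{eq:k} is a classical representation of a Legendre function, in agreement with the hypergeometric formula in~\cite{BHO}.

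\subsection*{Organization of the article}

Section~\ref{sec:polytopes} lists the facts about polytopes that we use. Theorem~\ref{thm:A} is proved in Section~\ref{sec:KS} and Theorem~\ref{thm:B} in Section~\ref{sec:gen}; these two sections are independent. The lifting formula of~\cite{BHO} is no longer needed for either theorem, but we give a short proof of it in Appendix~\ref{sec:lift}.

\section{Faces and normal cones}\label{sec:polytopes}

The following facts are standard; see \cite[Sections 2.4, 4.2, and 5.1]{Schneider2014}. Let $P\subseteq\R^n$ be a polytope and $\F_j(P)$ the set of its $j$-dimensional faces. A face $G\in\F_j(P)$ has $j$-dimensional volume $V_j(G)$ and is parallel to a subspace $L_G\in\Gr_{n,j}$. Its normal cone $N(P,G)$ spans $L_G^\perp$. Integrals over cones and spheres are taken with respect to the Hausdorff measure of the appropriate dimension.

\smallskip
\emph{Area measures.} For $0\le j\le n-1$, the measure $\binom{n-1}{j}S_j(P,\cdot)$ is the sum over $G\in\F_j(P)$ of the Hausdorff measures on $N(P,G)\cap\S^{n-1}$, weighted by $V_j(G)$. In polar coordinates, this reads
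\begin{equation}\label{eq:mu}
\begin{split}
\mu_j(P,g)&:=\sum_{G\in\F_j(P)}V_j(G)\int_{N(P,G)}g(x)\,dx\\
&\phantom{:}=\binom{n-1}{j}\int_{\S^{n-1}}\int_0^\infty g(ru)\,r^{n-j-1}\,dr\,S_j(P,du)
\end{split}
\end{equation}
for every $g\in C(\R^n)$ that is integrable over these cones.

\smallskip
\emph{Sections.} Suppose that $H=H_{w,t}$ contains no vertex of $P$, which for given $w$ excludes finitely many $t$. Then the $j$-faces of $P\cap H$ are the nonempty sets $G\cap H$ with $G\in\F_{j+1}(P)$, each occurring once, and
\begin{equation}\label{eq:cone}
N(P\cap H,G\cap H)=N(P,G)+\R w.
\end{equation}
Moreover, Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\int_\R V_j(G\cap H_{w,t})\,dt=\norm{w|L_G}\,V_{j+1}(G).
\end{equation}

\smallskip
\emph{Incident faces.} If $G$ is a facet of $G'\in\F_{j+1}(P)$, let $u_{G',G}\in L_{G'}$ be its outer unit normal. Minkowski's relation in $G'$ states that
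\begin{equation}\label{eq:minkowski}
\sum_{G\in\F_j(G')}V_j(G)\,u_{G',G}=0.
\end{equation}
Dually, the facets of the cone $N(P,G)$ are the cones $N(P,G')$ with $G\subseteq G'\in\F_{j+1}(P)$. Their outer unit normals in $L_G^\perp$ are the vectors $-u_{G',G}$.

\section{Action on Klain--Schneider functions}\label{sec:KS}

We begin with two observations. First, the right hand sides in Theorem~\ref{thm:A} are continuous in $u\in\S(E)$, as one sees by writing $u=\vartheta u_0$ and substituting $\vartheta F$ for $F$, where $\vartheta$ is a rotation of $E$. So it suffices to show that they satisfy~\eqref{eq:KS}, for $\Lambda\varphi$ and $\LL\varphi$ respectively, when $K$ is a polytope of full dimension in $E$.

Second, if $M\in\Gr_{n,m}$ with $m\geq 1$ and $g$ is bounded and measurable on $\S(M)$, then
\begin{equation}\label{eq:average}
\int_{\S^{n-1}}\norm{w|M}\,g(\pr_Mw)\,dw=\frac{m\kappa_m\kappa_{n-1}}{\kappa_{m-1}}\cdot\frac1{\omega_m}\int_{\S(M)}g(v)\,dv.
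\end{equation}
Indeed, both sides define $\mathrm{O}(M)$-invariant measures on $\S(M)$. For $e\in\S(M)$ and $g=\max\{\langle e,\cdot\rangle,0\}$, both sides equal $\kappa_{n-1}$.

\subsection{The derivation operator}

We use McMullen's polynomiality theorem~\cite{McMullen1977}: for $\varphi\in\Val_i$ and convex bodies $K_1,\dots,K_m$, the value $\varphi(\lambda_1K_1+\dots+\lambda_mK_m)$ is a polynomial of degree at most $n$ in $\lambda_1,\dots,\lambda_m\ge0$.

\begin{proof}[Proof of Theorem~\ref{thm:A}\,(i)]
Let $P$ be an $i$-dimensional polytope in $E\in\Gr_{n,i}$, and put
\[
D(L)=\frac{d}{dt}\Big|_{t=0^+}\varphi(P+tL),\qquad L\in\K(\R^n).
\]
By polynomiality, $D$ is Minkowski linear. It is also continuous, being a fixed linear combination of $\varphi(P),\varphi(P+L),\dots,\varphi(P+nL)$. Since $h_{B^n}=\kappa_{n-1}^{-1}\int_{\S^{n-1}}h_{[0,w]}\,dw$, approximation by Riemann sums gives
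\begin{equation}\label{eq:segments}
(\Lambda\varphi)(P)=D(B^n)=\frac1{\kappa_{n-1}}\int_{\S^{n-1}}D([0,w])\,dw.
\end{equation}

For $w\notin E$ and $t>0$, the body $P+t[0,w]$ is a prism in $E\vee w\in\Gr_{n,i+1}$. The volumes and normals of its two bases do not depend on $t$. Its other facets are the sets $G+t[0,w]$, where $G$ is a facet of $P$ with outer unit normal $u_G\in E$. Such a facet has volume $t\,\norm{w|L_G^\perp}\,V_{i-1}(G)$ and is parallel to $F=L_G\vee w$. Its outer unit normal in $E\vee w=F\vee u_G$ is $\pr_{F^\perp}u_G$. Applying~\eqref{eq:KS} to the prism and differentiating, we find
\[
D([0,w])=\sum_{G\in\F_{i-1}(P)}V_{i-1}(G)\,\norm{w|L_G^\perp}\,\KS_\varphi(F\vee u_G,\pr_{F^\perp}u_G),\qquad F=L_G\vee w.
\]
The space $F$ depends on $w$ only through $v=\pr_{L_G^\perp}w$. If $v$ is uniformly distributed in $\S(L_G^\perp)$, then $F=L_G\vee v$ is uniformly distributed in $\Gr_{n,i}^{L_G}$. Hence~\eqref{eq:segments} and~\eqref{eq:average}, with $M=L_G^\perp$ and $m=n-i+1$, give
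\[
(\Lambda\varphi)(P)=\frac{(n-i+1)\kappa_{n-i+1}}{\kappa_{n-i}}\sum_{G\in\F_{i-1}(P)}V_{i-1}(G)\int_{\Gr_{n,i}^{L_G}}\KS_\varphi(F\vee u_G,\pr_{F^\perp}u_G)\,dF.
\]
As $L_G=E\cap u_G^\perp$, this is the required identity.
\end{proof}

\subsection{The integration operator}

The next argument follows~\cite{BHO}.

\begin{proof}[Proof of Theorem~\ref{thm:A}\,(ii)]
Let $P$ be an $(i+2)$-dimensional polytope in $E\in\Gr_{n,i+2}$, with facets $G$ and outer unit normals $u_G\in E$. For almost all $(w,t)$, the section $P\cap H_{w,t}$ lies in a translate of $F=E\cap w^\perp\in\Gr_{n,i+1}^E$. Its facets are the nonempty sets $G\cap H_{w,t}$, with outer unit normals $\pr_Fu_G$. By~\eqref{eq:KS} and~\eqref{eq:fubini},
\[
\int_\R\varphi(P\cap H_{w,t})\,dt=\sum_{G\in\F_{i+1}(P)}V_{i+1}(G)\,\norm{w|L_G}\,\KS_\varphi(F,\pr_Fu_G).
\]
With $v=\pr_Ew$, we have $F=E\cap v^\perp$ and
\[
\norm{w|L_G}=\norm{w|E}\,(1-\langle u_G,v\rangle^2)^{1/2}=\norm{w|E}\,\norm{u_G|F}.
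\]
Averaging over $w$ by~\eqref{eq:average}, with $M=E$ and $m=i+2$, we obtain
\[
(\LL\varphi)(P)=\frac{(i+2)\kappa_{n-1}\kappa_{i+2}}{n\kappa_n\kappa_{i+1}}\sum_{G\in\F_{i+1}(P)}V_{i+1}(G)\int_{\Gr_{n,i+1}^E}\KS_\varphi(F,\pr_Fu_G)\,\norm{u_G|F}\,dF.\qedhere
\]
\end{proof}

\begin{rem}
For the centered representatives, no linear correction is needed in~(ii). Indeed, for fixed $F$, reflection in $F$ and rotation invariance show that the vector $\int_{\S(E)}\KS_\varphi(F,\pr_Fu)\norm{u|F}\,u\,du$ is a multiple of $\int_{\S(F)}\KS_\varphi(F,v)\,v\,dv=0$.
\end{rem}

\section{Action on generating functions}\label{sec:gen}

Throughout this section, $1\le i<n-1$. We first establish the analytic properties of $k_i$, and then show that $\LL$ acts by convolution with it.

\subsection{The kernel}

\begin{lem}\label{lem:kernel}
The function $k_i$ is integrable on $\S^{n-1}$, it is smooth and strictly positive on $\S^{n-1}\setminus\{e_n\}$, and $\bar k_i$ satisfies~\eqref{eq:ODE}.
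\end{lem}

\begin{proof}
Positivity is clear from~\eqref{eq:k}. In polar coordinates $y=su$,
\[
\int_{\S^{n-1}}k_i(u)\,du=c_{n,i}\int_{\R^n}\norm{y}^{i-n}\norm{e_n-y}^{1-n}\,dy.
\]
This is finite, because both singularities have order less than $n$, while the decay at infinity has order $2n-i-1>n$.

Let $q(s,t)=(1-2st+s^2)^{-(n-1)/2}$. If $0<\varepsilon\le1$ and $t\le1-\varepsilon$, then $1-2st+s^2\ge\varepsilon(1+s^2)$. So $q$ and each of its $t$-derivatives are $O((1+s)^{1-n})$, uniformly in such $t$. We may therefore differentiate under the integral sign, and $\bar k_i\in C^\infty(-\infty,1)$. Thus $k_i$ is smooth away from $e_n$, including at $-e_n$.

The function $q$ is the Newton kernel of $\R^{n+1}$ in polar coordinates. Its harmonicity, which can also be checked by differentiation, reads
\[
(1-t^2)q_{tt}-ntq_t=-s^2q_{ss}-nsq_s.
\]
Multiply by $c_{n,i}s^{i-1}$ and integrate over $s>0$. On the right we integrate by parts. The boundary terms $s^iq$ and $s^{i+1}q_s$ vanish at $0$ and at $\infty$, since $0<i<n-1$. The right hand side becomes $(-i(i+1)+ni)\,\bar k_i=i(n-i-1)\,\bar k_i$, which proves~\eqref{eq:ODE}.
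\end{proof}

\subsection{A Crofton formula for area measures}

For a face $G$ and a vector field $X$ on $\R^n$, we denote the divergence along the normal cone by $\dv_GX=\sum_l\langle\partial_{b_l}X,b_l\rangle$, where $(b_l)$ is an orthonormal basis of $L_G^\perp$.

\begin{lem}\label{lem:div}
Let $P$ be an $n$-dimensional polytope. Let $X$ be a $C^1$ vector field on $\R^n$ with $X(x)=O(\norm{x}^{2-n})$ and $DX(x)=O(\norm{x}^{1-n})$ as $\norm x\to\infty$. Then
\[
\sum_{G\in\F_{i+1}(P)}V_{i+1}(G)\int_{N(P,G)}\dv_GX(x)\,dx=0.
\]
\end{lem}

\begin{proof}
The integrals converge, as the cones have dimension $n-i-1<n-1$. Apply the divergence theorem in $L_G^\perp$ to each set $N(P,G)\cap RB^n$. The spherical parts of the boundaries contribute $O(R^{n-i-2}R^{2-n})=O(R^{-i})$. The flat parts contribute
\[
-\sum_{G'\in\F_{i+2}(P)}\int_{N(P,G')\cap RB^n}\Big\langle X(x),\sum_{G\in\F_{i+1}(G')}V_{i+1}(G)\,u_{G',G}\Big\rangle\,dx,
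\]
which is zero by~\eqref{eq:minkowski}. Now let $R\to\infty$.
\end{proof}

\begin{thm}\label{thm:crofton}
For all $f\in C(\S^{n-1})$ and $K\in\K(\R^n)$,
\begin{equation}\label{eq:crofton}
\int_{\AGr_{n,n-1}}\int_{\S^{n-1}}f(u)\,S_i(K\cap H,du)\,dH=\int_{\S^{n-1}}(f\ast k_i)(u)\,S_{i+1}(K,du).
\end{equation}
\end{thm}

\begin{proof}
The left hand side is the image under $\LL$ of a valuation in $\Val_i$, and $f\ast k_i$ is continuous because $k_i$ is integrable. So both sides are continuous in $K$, and we may assume that $K=P$ is an $n$-dimensional polytope.

Choose $\eta\in C_c(0,\infty)$ with $\int_0^\infty\eta(r)r^{n-i-1}dr=1$, and define $g\in C_c(\R^n)$ by $g(ru)=\eta(r)f(u)$. By~\eqref{eq:mu}, the left hand side of~\eqref{eq:crofton} is $\binom{n-1}{i}^{-1}\int\mu_i(P\cap H,g)\,dH$.

\smallskip
\emph{Step 1: Slicing the faces.} Let $G\in\F_{i+1}(P)$. The map $(x,s)\mapsto x-sw$ on $L_G^\perp\times\R$ has Jacobian $\norm{w|L_G}$. Hence~\eqref{eq:cone} and~\eqref{eq:fubini} give
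\[
\int_\R\mu_i(P\cap H_{w,t},g)\,dt=\sum_{G\in\F_{i+1}(P)}V_{i+1}(G)\,\norm{w|L_G}^2\int_{N(P,G)}\int_\R g(x-sw)\,ds\,dx.
\]
We average over $w$ and substitute $y=sw$, which covers $\R^n$ twice:
\begin{equation}\label{eq:sliced}
\int\mu_i(P\cap H,g)\,dH=\frac2{\omega_n}\sum_{G\in\F_{i+1}(P)}V_{i+1}(G)\int_{N(P,G)}\int_{\R^n}g(x-y)\,\frac{\norm{y|L_G}^2}{\norm y^{n+1}}\,dy\,dx.
\end{equation}

\smallskip
\emph{Step 2: Removing the dependence on $L_G$.} Let $Y(y)=\norm y^{1-n}y$. Since $\dim L_G^\perp=n-i-1$,
\[
\dv_GY(y)=\frac{n-i-1}{\norm y^{n-1}}-(n-1)\frac{\norm{y|L_G^\perp}^2}{\norm y^{n+1}}=(n-1)\frac{\norm{y|L_G}^2}{\norm y^{n+1}}-\frac{i}{\norm y^{n-1}}.
\]
So the innermost integral in~\eqref{eq:sliced} equals $\frac1{n-1}\big(i\,U(x)+\dv_GX(x)\big)$, where
\[
U(x)=\int_{\R^n}\frac{g(y)}{\norm{x-y}^{n-1}}\,dy,\qquad X(x)=\int_{\R^n}g(y)\,Y(x-y)\,dy.
\]
Differentiation under the integral is justified because $Y$ is smooth away from the origin and homogeneous of degree $2-n$, so that $Y\in W^{1,1}_{\mathrm{loc}}(\R^n)$. As $g\in C_c(\R^n)$, the field $X$ satisfies the hypotheses of Lemma~\ref{lem:div}. The divergence terms thus cancel, leaving
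\begin{equation}\label{eq:riesz}
\int\mu_i(P\cap H,g)\,dH=\frac{2i}{(n-1)\omega_n}\,\mu_{i+1}(P,U).
\end{equation}

\smallskip
\emph{Step 3: Returning to the sphere.} For $u\in\S^{n-1}$, write $y=\sigma v$ with $v\in\S^{n-1}$ in the definition of $U$, and then substitute $r=\sigma/s$. This yields
\begin{align*}
\int_0^\infty U(ru)\,r^{n-i-2}\,dr
&=\int_{\S^{n-1}}f(v)\int_0^\infty\eta(\sigma)\,\sigma^{n-1}\int_0^\infty\frac{r^{n-i-2}\,dr}{\norm{ru-\sigma v}^{n-1}}\,d\sigma\,dv\\
&=\int_{\S^{n-1}}f(v)\int_0^\infty\eta(\sigma)\,\sigma^{n-i-1}\,d\sigma\int_0^\infty\frac{s^{i-1}\,ds}{\norm{u-sv}^{n-1}}\,dv\\
&=c_{n,i}^{-1}\,(f\ast k_i)(u),
\end{align*}
where all integrals converge absolutely by Lemma~\ref{lem:kernel}. By~\eqref{eq:mu}, it follows that $\mu_{i+1}(P,U)$ is $\binom{n-1}{i+1}c_{n,i}^{-1}$ times the right hand side of~\eqref{eq:crofton}. Since $\frac{2i}{(n-1)\omega_n}\binom{n-1}{i+1}=c_{n,i}\binom{n-1}{i}$, identity~\eqref{eq:riesz} is the claim.
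\end{proof}

\subsection{Identification of \texorpdfstring{$\rho_i$}{the kernel}}

Convolution with a zonal function is self-adjoint, and convolution of zonal functions is associative and commutative.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\Phi\in\MVal_i$ and $\psi\in C(\S^{n-1})$. By~\eqref{eq:gen}, for every convex body $K$,
\[
\int_{\S^{n-1}}\psi(u)\,h_{\Phi K}(u)\,du=\int_{\S^{n-1}}(\psi\ast f_\Phi)(u)\,S_i(K,du).
\]
Replace $K$ by $K\cap H$, integrate over $H$, and apply Theorem~\ref{thm:crofton} to the continuous function $\psi\ast f_\Phi$. We get
\[
\int_{\S^{n-1}}\psi(u)\,h_{(\LL\Phi)(K)}(u)\,du=\int_{\S^{n-1}}(\psi\ast f_\Phi\ast k_i)(u)\,S_{i+1}(K,du).
\]
As $\psi$ is arbitrary, $h_{(\LL\Phi)(K)}=S_{i+1}(K,\cdot)\ast(f_\Phi\ast k_i)$. The function $f_\Phi\ast k_i$ is integrable, zonal, and centered, so it is $f_{\LL\Phi}$.

Let $a\langle e_n,\cdot\rangle$ be the linear component of $k_i$. Its convolution with the centered function $f_\Phi$ vanishes. Hence $k_i-a\langle e_n,\cdot\rangle$ is a centered, zonal function with the defining property~\eqref{eq:rho}, and it equals $\rho_i$. The remaining assertions are Lemma~\ref{lem:kernel}.
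\end{proof}

The same kernel serves for the spherical valuations $K\mapsto\int f\,dS_i(K,\cdot)$ considered in~\cite{BHO}, where $f$ is smooth and centered but need not be zonal. For them, Theorem~\ref{thm:crofton} says directly that $\LL$ replaces $f$ by $f\ast k_i=f\ast\rho_i$.

\begin{rem}\label{rem:linear}
Since $\bar k_i$ is strictly increasing, we have $a>0$. For the centered function $\bar\rho_i(t)=\bar k_i(t)-at$, the left hand side of~\eqref{eq:ODE} is therefore $a(n+i(n-i-1))\,t$ rather than zero. The equation displayed for $\bar\rho_i$ in the introduction of~\cite{BHO} must thus be read with the linear part adjusted, as it is in Section~5 of that paper.
\end{rem}

\appendix

\section{The mixed spherical lifting}\label{sec:lift}

The following formula of~\cite{BHO} extends a result of Goodey, Kiderlen, and Weil~\cite{GKW2011} for balls. Our proof is the classical computation behind~\eqref{eq:mu}, with a smooth body in place of $B^n$. For $u\in\S(E)$, put $E_u=E^\perp\vee u$ and $\mathbb{H}(E,u)=\{v\in\S(E_u):\langle u,v\rangle>0\}$.

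\begin{thm}[\cite{BHO}]
Let $0\le i\le n-1$ and $E\in\Gr_{n,i+1}$, and let $\CC=(C_1,\dots,C_{n-i-1})$ be convex bodies with $C^2$ support functions. Then for all $K\in\K(E)$ and $f\in C(\S^{n-1})$,
\[
\binom{n-1}{i}\int_{\S^{n-1}}f(v)\,S(K^{[i]},\CC,dv)=\int_{\S(E)}\int_{\mathbb{H}(E,u)}f(v)\,S^{E_u}(\CC|E_u,dv)\,S_i^E(K,du),
\]
where $S$ and $S^{E_u}$ denote mixed area measures in $\R^n$ and in $E_u$.
\end{thm}

\begin{proof}
For $i=n-1$, the inner integral means $f(u)$ and there is nothing to prove. Let $i<n-1$. By polarization, we may take all $C_j$ equal to one body $C$. Both sides are polynomial in $\varepsilon$ when $C$ is replaced by $C+\varepsilon B^n$, so we may also assume that $C$ has a ball as a summand.

For a subspace $M$ and $v\in\S(M)$, let $d_M(v)$ be the determinant of the Hessian form of $h_C$ at $v$, restricted to $M\cap v^\perp$. This is the density of the surface area measure of $C|M$ in $M$ (see \cite[Sections~2.5 and~4.2]{Schneider2014}). In particular, the inner integral is continuous in $u$, and it suffices to treat an $(i+1)$-dimensional polytope $K=P$.

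For each face $G$ of $P$, including $P$ itself, let $\nu_G=\S^{n-1}\cap\relint N(P,G)$. These sets partition $\S^{n-1}$. For $\lambda>0$, the body $\lambda P+C$ has a unique outer unit normal at each boundary point, and its support set in the direction $v\in\nu_G$ is $\lambda G+\nabla h_C(v)$. So its boundary is the disjoint union of the images of the injective $C^1$ maps
\[
G\times\nu_G\ni(x,v)\mapsto\lambda x+\nabla h_C(v).
\]
The differential of such a map is block triangular with respect to $v^\perp=L_G\oplus(L_G^\perp\cap v^\perp)$, and its determinant is $\lambda^{\dim G}d_{L_G^\perp}(v)$. By the area formula,
\[
\int_{\S^{n-1}}f(v)\,S_{n-1}(\lambda P+C,dv)=\sum_G\lambda^{\dim G}\,V_{\dim G}(G)\int_{\nu_G}f(v)\,d_{L_G^\perp}(v)\,dv.
\]
Compare the coefficients of $\lambda^i$. The $i$-faces of $P$ are its facets in $E$, and a facet with outer unit normal $u$ has $L_G^\perp=E_u$ and $\nu_G=\mathbb{H}(E,u)$. This gives the formula.
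\end{proof}

\end{document}
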